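# Large radial solutions of the compressible Navier–Stokes equations with transported entropy beyond the energy-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the compressible Navier–Stokes equations in a ball, with viscosity proportional to the density and with transported entropy. In three dimensions the energy and the Bresch–Desjardins entropy are critical at the adiabatic exponent $\gamma=3$. We prove that there is an absolute constant $\gamma_*>3$ such that, for $1<\gamma\le\gamma_*$, all compatible radial $H^3$ data with positive density generate global classical solutions. We also remove the condition at the origin previously imposed on the initial entropy, in dimensions two and three. The main tool is a Morawetz estimate whose leading constant does not depend on the solution.

## 1. Introduction

Let $\Omega=B_R\subset\mathbb R^N$ with $N\in\{2,3\}$, and let $\nu>0$, $\gamma>1$. We study
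$$
\begin{gathered}
\rho_t+\operatorname{div}(\rho\mathbf u)=0,\qquad s_t+\mathbf u\cdot\nabla s=0,\qquad P=\rho^\gamma e^s,\\
\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla P=\nu\operatorname{div}(\rho\,\mathbb D\mathbf u),\qquad \mathbf u|_{\partial\Omega}=0,
\end{gathered}\tag{1}
$$
where $\mathbb D\mathbf u$ is the symmetric gradient. A *classical solution* on $[0,T]$ has $\rho>0$ and
$$
\begin{gathered}
\rho,s\in C([0,T];H^3)\cap C^1([0,T];H^2),\\
\mathbf u\in C([0,T];H^3\cap H^1_0)\cap L^2(0,T;H^4),\qquad \mathbf u_t\in C([0,T];H^1_0)\cap L^2(0,T;H^2).
\end{gathered}
$$
We call $(\rho_0,\mathbf u_0,s_0)\in H^3(\Omega)$ *admissible* if it is radially symmetric, $\min\rho_0>0$, and
$$\mathbf u_0=0,\qquad \nu\operatorname{div}(\rho_0\mathbb D\mathbf u_0)=\nabla P_0\qquad\text{on }\partial\Omega .$$
The last condition says that $\mathbf u_t(0)$ vanishes on $\partial\Omega$. It is left implicit in [GH], but every solution with the above regularity satisfies it.

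### Known results

All of the following concern large radial data.

* For constant $s$, Huang–Meng–Zhang [HMZ] proved global existence for $N=2$, $\gamma\ge3/2$. Chen–Zhang–Zhu [CZZ] treated the Cauchy problem in two and three dimensions, with $1<\gamma<3$ when $N=3$.
* Gu–Huang [GH] proved global existence for (1) when $N=2$, $\gamma>1$, or $N=3$, $1<\gamma<3$, under the additional hypothesis
$$\partial_rs_0/(\rho_0r^{N-1})\in L^\infty. \tag{2}$$
For $N=3$ this excludes even $s_0=1+|x|^2$.
* For constant $s$ and $N=3$, Lei–Liang [LL] reached $\gamma\le3+\eta_1$, where $\eta_1>0$ **depends on the initial data**. This gives the endpoint $\gamma=3$ for all data, but no fixed $\gamma>3$. They also obtain bounds uniform in time.

The exponent $3$ is a scaling threshold. The symmetry
$$(\rho,\mathbf u,s)\mapsto(\lambda^{2/(\gamma-1)}\rho,\lambda\mathbf u,s)(\lambda x,\lambda^2t)$$
multiplies the three-dimensional energy and Bresch–Desjardins (BD) entropy by $\lambda^{(3-\gamma)/(\gamma-1)}$. Both are therefore supercritical for $\gamma>3$. For viscosity $\rho^\alpha$ the corresponding threshold is $6\alpha-3$, which is the limit of the range in [L].

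### Result

**Theorem 1.** *There is an absolute constant $\gamma_*>3$ with the following property. Let*
$$N=2,\ \gamma>1,\qquad\text{or}\qquad N=3,\ 1<\gamma\le\gamma_* .$$
*For all $R,\nu>0$ and all admissible data, (1) has a unique global classical solution. It is radial, and for every $T<\infty$,*
$$C(T)^{-1}\le\rho\le C(T),\qquad \min s_0\le s\le\max s_0\qquad\text{on }\Omega\times[0,T].$$

There are two new points.

1. The constant $\gamma_*$ is independent of the data, of $R$ and of $\nu$. Thus arbitrarily large data are allowed at fixed energy-supercritical exponents. To my knowledge this is new even for constant $s$. For variable $s$, the case $\gamma=3$ is also new.
2. Hypothesis (2) is removed in both dimensions.

The proof is effective, but the gap $\gamma_*-3$ that it gives is small and I have not computed it. Nothing is claimed for $\gamma>\gamma_*$.

### Method

We propagate an $L^p$ version of the energy and BD entropy, with $p=2+\varepsilon$. Geometric focusing produces an error $\varepsilon\mathcal G$, where $\mathcal G$ is a Morawetz-type integral. We bound $\mathcal G$ *linearly* by the $L^p$ energy and its dissipation, with an *absolute* constant. The error can then be absorbed for an absolute $\varepsilon$.

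We use the effective velocity of [BD] and the kinetic entropies of Lions–Perthame–Tadmor [LPT]. The use of the odd generator $\xi|\xi|$ goes back to [LPT]; see also [LW, CP]. The determinant in Lemma 8 is the one familiar from compensated compactness [D]. The moment estimates in Section 3 follow [HMZ, GH].

### Conventions

We use the standard local theory for positive density. For any $\gamma>1$, admissible data have a unique classical solution for a time depending only on their $H^3$ norms, on $\min\rho_0$ and on the parameters. This is the usual linearization argument [V, CK], recorded for (1) in [GH, Lemma 2.1]. It uses neither (2) nor an upper bound on $\gamma$. By uniqueness the solution is radial.

Rescaling $x$ and $t$, we take $\nu=1$. **We suppose throughout that the maximal existence time $T^*$ is finite**, and derive a contradiction. The letter $K$ denotes constants that may depend on the data, on $T^*$ and on all parameters, but not on $t<T^*$.

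Write $\mathbf u=u\,x/r$ and set
$$n=N-1,\quad D=\partial_t+u\partial_r,\quad h=\log\rho,\quad w=u+h_r,\quad \theta=\frac{\gamma-1}2,\quad c^2=\frac{\gamma P}\rho .$$
Then $Dh=-(u_r+nu/r)$, $Ds=0$, and
$$
Du=\frac{(\rho r^nu_r)_r}{\rho r^n}-\frac{nu}{r^2}-\frac{P_r}\rho,\qquad Dw=-\frac{P_r}\rho,\qquad \frac{P_r}\rho=c^2\Big(h_r+\frac{s_r}\gamma\Big). \tag{3}
$$
In particular $\min s_0\le s\le\max s_0$. Conservation of mass and the energy identity give
$$\int_0^R(\rho+\rho u^2+P)r^n\,dr\le K.$$

## 2. The entropy gradient

**Lemma 2.** *For $N\in\{2,3\}$ and every $\gamma>1$,*
$$B(t):=\int_0^R\rho(1+h_r^2)r^n\,dr\le K,\qquad |s_r|\le K .$$

*Proof.* The mass $y(r,t)=\int_0^r\rho x^n\,dx$ satisfies $Dy=0$. Hence $s(r,t)=s_0(r_0)$, where $r_0$ is defined by $y(r_0,0)=y(r,t)$ and is comparable to $y^{1/N}$.

Since $\nabla s_0\in H^2\subset C^{0,1/2}$ vanishes at the origin, $|s_0'(r_0)|\le Kr_0^{1/2}$. For both $n=1$ and $n=2$ this gives
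$$|s_r|=\frac{|s_0'(r_0)|}{\rho_0(r_0)r_0^n}\,\rho r^n\le Ky^{-n/4}\rho r^n .$$
Next,
$$\rho r^n=\int_0^r\rho h_rx^n\,dx+n\int_0^r\rho x^{n-1}\,dx,$$
and the first integral is at most $y^{1/2}B^{1/2}$.

If $N=3$, Hardy's inequality for $\sqrt\rho$ bounds the second integral by
$$y^{1/2}\Big(\int_0^R\rho\,dx\Big)^{1/2}\le Ky^{1/2}B^{1/2}.$$
If $N=2$, we use the Caffarelli–Kohn–Nirenberg inequality $\||x|^{-2/3}F\|_{L^2}\le K\|F\|_{L^2}^{1/3}\|F\|_{H^1}^{2/3}$ with $F=\sqrt\rho$. It bounds the second integral by
$$y^{1/4}\Big(\int_0^R\rho x^{-1/3}dx\Big)^{3/4}\le Ky^{1/4}B^{1/2}.$$
In both cases $|s_r|^2\le KB$.

By (3),
$$\frac d{dt}\int\Big(\frac{\rho w^2}2+\frac P{\gamma-1}\Big)r^ndr=-\int P(\gamma h_r^2+h_rs_r)r^ndr\le\int Ps_r^2r^ndr\le KB .$$
Since $B\le K+2\int\rho w^2r^ndr$, Gronwall's inequality completes the proof. ∎

## 3. A continuation criterion

A radial function in $W^{1,p}(\Omega)$ with $1<p<N$ is $O(r^{1-N/p})$. Applying this to $\rho^{1/p}$ shows that
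$$\int\rho|h_r|^pr^ndr\le K\quad\Longrightarrow\quad\rho\le Kr^{p-N}. \tag{4}$$

**Proposition 3.** *Suppose that $\int\rho|h_r|^pr^ndr\le K$ for some $p\in(1,N)$ with $\theta(N-p)<1$. Then the solution extends beyond $T^*$.*

*Proof.* **Upper bound for the density.** By (4), $c^2\le\delta r^{-2}+K_\delta$ for every $\delta>0$. By (3), Lemma 2 and Young's inequality,
$$
\begin{aligned}
\frac14\frac d{dt}\int\rho(u^4+w^4)r^ndr+n\int\rho\frac{u^4}{r^2}r^ndr
&\le-\int\rho c^2\Big(w-u+\frac{s_r}\gamma\Big)(u^3+w^3)r^ndr\\
&\le K\int\rho c^2(u^4+1)r^ndr .
\end{aligned}
$$
Choose $\delta$ small and apply Gronwall's inequality. Then $\rho^{1/4}$ is bounded in $W^{1,4}\subset L^\infty$, so $c\le K$.

**Lipschitz bounds.** For even $j$, (3) now gives
$$\frac1j\frac d{dt}\int\rho(u^j+w^j)r^ndr\le K\int\rho(1+u^j+w^j)r^ndr,$$
with $K$ independent of $j$. Apply Gronwall's inequality, take $j$-th roots and let $j\to\infty$. This gives $|u|+|w|\le K$, hence $|h_r|\le K$. Since the mass is fixed, also $|h|\le K$.

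**Higher norms.** Put $Y=(h,s)$. Since $\nabla\mathbf u$ is symmetric,
$$\mathbf u_t-\Delta\mathbf u=\mathbf F:=(\nabla h-\mathbf u)\cdot\nabla\mathbf u-c^2(\nabla h+\nabla s/\gamma),\qquad|\mathbf F|\le K(1+|\nabla\mathbf u|).$$
As $\mathbf u_0\in W^{2,6}$, maximal regularity and interpolation bound $\mathbf u$ in $W^{2,1}_6$. Since $6>N+2$, we obtain $|\nabla\mathbf u|\le K$. The equations and Moser's inequalities then give
$$
\begin{gathered}
\|\mathbf F\|_{H^2}+\|\mathbf F_t\|_{L^2}\le K(1+\|Y\|_{H^3}+\|\mathbf u\|_{H^3}),\\
\frac d{dt}\|Y\|_{H^3}^2\le K(\|Y\|_{H^3}^2+\|\mathbf u\|_{H^4}^2).
\end{gathered}
$$
The regularity estimate for the heat equation with compatible data reads
$$\|\mathbf u(t)\|_{H^3}^2+\int_0^t\|\mathbf u\|_{H^4}^2\le K+K\int_0^t\big(\|\mathbf F\|_{H^2}^2+\|\mathbf F_t\|_{L^2}^2\big).$$
By Gronwall's inequality, $(Y,\mathbf u)$ is bounded in $H^3$ on $[0,T^*)$. The local theory extends the solution. ∎

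Together with Lemma 2, this settles $N=2$ (take $p<2$ close to $2$) and $N=3$, $\gamma<3$ (take $p=2$).

## 4. An energy inequality above $L^2$

From now on,
$$N=3,\qquad 1\le\theta\le\tfrac43,\qquad p=2+\varepsilon,\qquad 0<\varepsilon\le\tfrac12 .$$
**The letter $C$ denotes absolute constants.** They are independent of the solution and of $R,T^*,\theta,\varepsilon$. Constants $C_\eta$ and $C_\delta$ depend only on the indicated parameter.

### Variables

Let
$$a=c/\theta,\qquad m=a^{1/\theta},\qquad d\mu=mr^2\,dr,\qquad U=a+|u| .$$
The function $m$ is a constant multiple of $\rho e^{s/(2\theta)}$. It therefore satisfies the continuity equation, and $K^{-1}\rho\le m\le K\rho$. Using $a_r=a(\theta h_r+s_r/2)$, we rewrite the system as
$$
Da=-\theta a\Big(u_r+\frac{2u}r\Big),\qquad
Du=\frac{(mr^2u_r)_r}{mr^2}-\frac{2u}{r^2}-\theta aa_r+f, \tag{5}
$$
together with $Dw=-P_r/\rho=-\theta aa_r+f_0$. Here
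$$f_0=\frac{c^2s_r}{\gamma(\gamma-1)},\qquad f=f_0-\frac{s_ru_r}{2\theta}.$$

The Morawetz density and the dissipation density are
$$g=\frac{a^{3/2}U^{p-1/2}}r,\qquad q=U^\varepsilon\Big(u_r^2+a_r^2+\frac{U^2}{r^2}\Big).$$
Note that $a^2U^{p-1}\le rg$. Fix $t<T^*$, write $\iint F=\int_0^t\!\int F\,d\mu\,dt'$, and set
$$
\begin{gathered}
\mathcal E=\int(a+|u|+|w|)^pd\mu,\qquad \mathcal G=\iint g,\\
\mathcal N=\sup_{[0,t]}\mathcal E+\iint q+\varepsilon\mathcal G,\qquad\mathcal L=1+\int_0^t\mathcal E .
\end{gathered}
$$
All these quantities are finite.

By Lemma 2 and (4), $a\le Kr^{-\theta}$ and $|f|+|f_0|\le K(|u_r|+a^2)$. Consequently
$$U^{p-1}(|f|+|f_0|)\le\varepsilon(g+q)+KU^p. \tag{6}$$
Indeed, Young's inequality handles $KU^{p-1}|u_r|$. The term $Ka^2U^{p-1}$ is at most $\varepsilon g$ for $r\le\varepsilon/K$, and $a$ is bounded for the remaining $r$.

### Kinetic entropies

Let $\langle\cdot\rangle$ denote the average over $z\in(-1,1)$ against the probability density $k(z)$ proportional to $(1-z^2)^{(1-\theta)/(2\theta)}$. The exponent lies in $[-\frac18,0]$, so
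$$k\ge C^{-1},\qquad\|k\|_{L^2}\le C,\qquad\|k-\tfrac12\|_{L^1}\le C(\theta-1). \tag{7}$$
Integration by parts gives $\langle(1-z^2)F'(z)\rangle=\frac{1+\theta}\theta\langle zF(z)\rangle$.

For $\psi\in C^2(\mathbb R)$, put $\xi=u+az$ and
$$S(a,u)=\langle\psi(\xi)\rangle,\qquad\Psi(a,u)=\theta a\langle z\psi(\xi)\rangle=\frac{\theta^2a^2}{1+\theta}\langle(1-z^2)\psi'(\xi)\rangle .$$
Then $\Psi_u=\theta aS_a$ and $\Psi+\theta a\Psi_a=\theta^2a^2S_u$. With (5), these identities give
$$DS+\frac{\big(mr^2(\Psi-S_uu_r)\big)_r}{mr^2}=Q:=\frac2r\Gamma-V+S_uf, \tag{8}$$
where
$$
\begin{aligned}
V&=S_{uu}u_r^2+S_{ua}a_ru_r+2uS_u/r^2,\\
\Gamma&=\Psi-u\Psi_u=\frac{\theta^2a^2}{1+\theta}\big\langle(1-z^2)(\psi'-\xi\psi''+az\psi'')\big\rangle .
\end{aligned}\tag{9}
$$

When (8) is integrated against $d\mu\,dt$, there is no contribution from $r=0$. At $r=R$ we have $u=0$, $a\le K$ and $u_r=-a_t/(\theta a)$. There $mS_uu_r$ is the time derivative of a function of $a$ that is bounded on $(0,K]$. Hence, for each fixed $\psi$,
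$$\Big|\int_0^tR^2m(\Psi-S_uu_r)\big|_{r=R}\,dt'\Big|\le K. \tag{10}$$

**Lemma 4.** *For $a>0$ and $v\in\mathbb R$,*
$$\big\langle\big||v+az|^\varepsilon-(a+|v|)^\varepsilon\big|\big\rangle\le C\varepsilon(a+|v|)^\varepsilon,\qquad\big|\langle z|v+az|^\varepsilon\rangle\big|\le C\varepsilon a^\varepsilon .$$

*Proof.* With $M=a+|v|$ and $\xi=v+az$, we have $0\le M^\varepsilon-|\xi|^\varepsilon\le\varepsilon M^\varepsilon\log(M/|\xi|)$. If $|v|\ge2a$, then $M/|\xi|\le3$. Otherwise $M/|\xi|\le3/|z+v/a|$, whose logarithm is bounded in $L^2(-1,1)$. By (7), this proves the first estimate.

For $|v|\le2a$, the second estimate follows from the first and $\langle z\rangle=0$. For $|v|>2a$, the mean value theorem gives $||\xi|^\varepsilon-|v|^\varepsilon|\le\varepsilon a^\varepsilon$. ∎

**Proposition 5.** *If $\varepsilon$ is smaller than an absolute constant, then*
$$\mathcal N\le C\varepsilon\mathcal G+K\mathcal L .$$

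*Proof.* Take $\psi=|\xi|^p/(p(p-1))$, so that $\psi''=|\xi|^\varepsilon$. Then $S(a,v)$ is comparable to $(a+|v|)^p$. For small $\varepsilon$, Lemma 4 gives
$$\tfrac12(a+|v|)^\varepsilon\le S_{uu}(a,v)\le(a+|v|)^\varepsilon,\qquad|S_{ua}(a,v)|\le C\varepsilon a^\varepsilon. \tag{11}$$
Since $|\psi'-\xi\psi''|\le\varepsilon|\xi|^{p-1}$ and $\langle(1-z^2)z\rangle=0$, (9) and Lemma 4 also give
$$|\Gamma|\le C\varepsilon a^2U^{p-1}\le C\varepsilon rg.$$

Write $[F]=F(a,w)-F(a,u)$. Functions without displayed arguments are evaluated at $(a,u)$. The computation leading to (8), applied to the equation for $w$, yields
$$D\big(S(a,w)\big)+\frac{(mr^2\Psi)_r}{mr^2}=\frac2r\Gamma+S_uf_0-\theta a[S_a]\Big(u_r+\frac{2u}r\Big)-[S_u]\,c^2\Big(h_r+\frac{s_r}\gamma\Big). \tag{12}$$
By (11) and $w-u=h_r$, we have $|[S_a]|\le C\varepsilon a^\varepsilon|h_r|$ and $[S_u]=Jh_r$, where $J$ is comparable to $(a+|u|+|w|)^\varepsilon$. Also $uS_u\ge C^{-1}U^\varepsilon u^2$, because $S_u(a,0)=0$.

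Add (8) and (12) and integrate. The boundary terms vanish because $\psi$ is even. The terms containing $S_{ua}$ and $[S_a]$ are bounded by $C\varepsilon q+KU^p$. Moreover,
$$-Jc^2h_r(h_r+s_r/\gamma)\le-\tfrac12Jc^2h_r^2+KJa^2.$$
Using (6), we obtain
$$
\begin{aligned}
\frac d{dt}\int\big(S(a,u)+S(a,w)\big)d\mu&+\frac1C\int U^\varepsilon\Big(u_r^2+a_r^2+\frac{u^2}{r^2}\Big)d\mu\\
&\le C\varepsilon\int(g+q)\,d\mu+K\mathcal E .
\end{aligned}
$$
With $j=p+1/\theta$, integration by parts and Young's inequality give
$$\int\frac{a^p}{r^2}d\mu=\int_0^Ra^jdr\le2Ra(R)^j+j^2\int_0^Ra^{j-2}a_r^2r^2dr\le K+C\int U^\varepsilon a_r^2\,d\mu .$$
Since $U^p\le C(a^p+U^\varepsilon u^2)$, the dissipation on the left controls $C^{-1}\int q\,d\mu-K$. Absorb $C\varepsilon\int q\,d\mu$ and integrate in time. ∎

## 5. The Morawetz estimate

Our goal is $\mathcal G\le C\mathcal N+K\mathcal L$. Introduce the averaged quantities
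$$\bar m(r,t)=\frac3{r^3}\int_0^rmx^2dx,\qquad b=\bar m^\theta,\qquad\mathcal H=\iint\frac{b^{p+1}}r .$$
The continuity equation gives
$$Db=-\frac{3\theta bu}r,\qquad b_r=\frac{3\theta b}r\Big(\frac m{\bar m}-1\Big), \tag{13}$$
and $b(R,t)$ is constant. We estimate in turn the region $|u|<a$, the integral $\mathcal H$, and $\mathcal G$.

### 5.1. The region $|u|<a$

**Lemma 6.** *For $0<\eta<1$,*
$$\iint\frac{a^{p+1}}r\mathbf 1_{\{|u|\le(1-\eta)a\}}\le C_\eta\mathcal N+K\mathcal L .$$

*Proof.* Take $\psi=|\xi|^{p-1}\xi/(p(p-1))$, so that $\psi''=|\xi|^\varepsilon\operatorname{sgn}\xi$. By (9) and Lemma 4,
$$\Gamma\ge\frac{\theta^2}{1+\theta}a^3U^\varepsilon\langle(1-z^2)z\operatorname{sgn}\xi\rangle-C\varepsilon rg .$$
The average equals $\langle(1-z^2)|z|\mathbf 1_{\{|z|>|u|/a\}}\rangle$. It is nonnegative, and it is at least $C_\eta^{-1}$ when $|u|\le(1-\eta)a$.

Furthermore $|S|\le U^p$, $|S_u|\le U^{p-1}$ and $|V|\le Cq$. Integrate (8) and use (6) and (10). ∎

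### 5.2. The mean density

By (13), $b$ increases along inward trajectories and decreases along outward ones. We exploit this with a smoothed version of the generator $-b^p\operatorname{sgn}\xi$.

**Lemma 7.** *If $\eta>0$ is smaller than an absolute constant and $\theta\le1+\eta^3$, then*
$$\mathcal H\le C\eta^{1/2}\mathcal G+C_\eta\mathcal N+K\mathcal L .$$

*Proof.* **Step 1: the identity.** Fix a smooth, odd, nondecreasing function $\sigma$ with $\sigma=0$ on $[0,\frac12]$ and $\sigma=1$ on $[1,\infty)$. Put $\kappa=\eta^2$ and
$$\psi(\xi;b)=-b^p\sigma\big(\xi/(\kappa b)\big).$$
The dependence on $b$ adds $S_b\,Db+(\Psi_b-S_{ub}u_r)b_r$ to the right side of (8). By (13), that side becomes
$$\frac{\mathcal R}r-V+S_uf-S_{ub}b_ru_r,\qquad\mathcal R=2\Gamma-3\theta ubS_b+3\theta\Big(\frac m{\bar m}-1\Big)b\Psi_b .$$
The function $S$ and its derivatives vanish unless $b\le2U/\kappa$. Also $m/\bar m=(a/b)^{1/\theta}\le1+a/b$. Hence
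$$|S|\le C_\eta U^p,\qquad|S_u|\le C_\eta U^{p-1},\qquad|V|+|S_{ub}b_ru_r|\le C_\eta q .$$
Estimate (10) applies because $b(R,t)$ is constant. We conclude that
$$\iint\frac{\mathcal R}r\le C_\eta\mathcal N+K\mathcal L. \tag{14}$$

**Step 2: a pointwise bound.** We claim that
$$m\mathcal R\ge mab^p-C\eta^{1/2}\big(\bar mb^{p+1}+ma^{p+1}\big)-C_\eta ma^{p+1}\mathbf 1_{\{|u|\le(1-\eta)a\}}. \tag{15}$$
Both sides are even in $u$ and homogeneous of the same degree in $(a,u,b)$. We may therefore assume $b=1$ and $u\ge0$.

Let $\tilde\sigma(\zeta)=p\sigma(\zeta)-\zeta\sigma'(\zeta)$. With $\sigma,\sigma',\tilde\sigma$ evaluated at $\xi/\kappa$,
$$\mathcal R=3\theta u\langle\tilde\sigma\rangle+2\theta u\frac a\kappa\langle z\sigma'\rangle-2\theta a\langle z\sigma\rangle-3\theta^2(m-1)a\langle z\tilde\sigma\rangle .$$
If $u\ge a+\kappa$, this equals $3\theta pu$. Otherwise $u\le a+1$.

Put $\Pi=\langle\mathbf 1_{\{\xi\le\kappa\}}\rangle$. Since $\sigma=1$ and $\tilde\sigma=p$ for $\xi\ge\kappa$,
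$$|\langle\tilde\sigma\rangle-p|+|\langle z\sigma\rangle|+|\langle z\tilde\sigma\rangle|\le C\Pi .$$
The function $\sigma$ has total variation $2$, so (7) gives
$$\frac a\kappa|\langle z\sigma'\rangle|\le\int_{-1}^1k(z)\,\partial_z\big[\sigma(\xi/\kappa)\big]dz\le1+\frac{C(\theta-1)a}\kappa\le1+C\eta a .$$
Since $\theta(3p-2)\ge4$ and $m\le1+a$, we obtain for all $u\ge0$
$$\mathcal R\ge4u-C(\Pi+\eta)(1+a^2).$$
There are three cases.

* If $a\le\eta$, then $m\le\eta^{3/4}$, and so $m(\mathcal R-a)\ge-C\eta^{1/2}$.
* If $a>\eta$ and $u>(1-\eta)a$, then $\xi\le\kappa$ forces $z\le-1+2\eta$. By (7), $\Pi\le C\eta^{1/2}$. Now use $4u\ge a$ and $m(1+a^2)\le2(1+ma^{p+1})$.
* If $a>\eta$ and $u\le(1-\eta)a$, then $\mathcal R-a\ge-C(1+a^2)\ge-C_\eta a^{p+1}$.

This proves (15).

**Step 3: integration.** Let $j=1+\theta(p+1)\ge4$. Since $m=\bar m+r\bar m_r/3$,
$$\int\frac{b^{p+1}}rd\mu=\Big(1-\frac2{3j}\Big)\int_0^R\bar m^jr\,dr+\frac{R^2\bar m(R)^j}{3j}\ge\frac12\int_0^R\bar mb^{p+1}r\,dr. \tag{16}$$
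Thus the region $m<\bar m/4$ contributes at most half of $\mathcal H$. Elsewhere $b\le4^\theta a$, so $\mathcal H\le C\iint ab^p/r$.

Integrate (15) against $r\,dr\,dt$. By (14), (16) and Lemma 6,
$$\mathcal H\le C\eta^{1/2}(\mathcal H+\mathcal G)+C_\eta\mathcal N+K\mathcal L .$$
For small $\eta$, the term containing $\mathcal H$ on the right is absorbed. ∎

### 5.3. An interaction estimate

It remains to control gas whose amplitude $U$ is much larger than $b$.

**Lemma 8.** $\ \mathcal G\le C\mathcal H+C\mathcal N+K\mathcal L$.

*Proof.* **Step 1: reduction to one amplitude.** Let $\Lambda=1+8\sup_{t<T^*}a(R,t)\le K$, and put
$$\omega_\lambda=\langle\mathbf 1_{\{\lambda/4\le|\xi|\le4\lambda\}}\rangle,\qquad\ell=q+U^{p-1}|f|+b^{p+1}/r .$$
We shall prove that, for $\lambda\ge\Lambda$ and $0<\delta<1$,
$$\iint g\,\mathbf 1_{\{\lambda\le U<2\lambda\}}\le C\sum_{t'\in\{0,t\}}\int\omega_\lambda U^pd\mu\Big|_{t'}+C\delta\iint\omega_\lambda g+C_\delta\iint\omega_\lambda\ell. \tag{17}$$

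To deduce the lemma, sum (17) over $\lambda=2^j\Lambda$, $j\ge0$. We have $\sum_\lambda\omega_\lambda\le5$ and $\iint g\mathbf 1_{\{U<\Lambda\}}\le K$. By (6), $\iint\ell\le\mathcal H+C\mathcal N+K\mathcal L$. A small absolute $\delta$ then gives the result.

System (5) is invariant under
$$(a,u,f)\mapsto(\lambda^{-1}a,\lambda^{-1}u,\lambda^{-3}f)(r/\lambda,t/\lambda^2).$$
Under this scaling, $g\,dt$, $\ell\,dt$ and $U^p$ all acquire the factor $\lambda^{-p}$, and $d\mu$ acquires a common factor. It therefore suffices to prove (17) for $\lambda=1$, on a ball of arbitrary radius with $a\le\frac18$ on the boundary.

Write $\omega=\omega_1$, and note that $U\ge\frac14$ wherever $\omega\ne0$. Let $\mathrm{Err}$ denote any quantity bounded in absolute value by
$$C\delta\int\omega g\,d\mu+C_\delta\int\omega\ell\,d\mu .$$

**Step 2: two balance laws.** Fix $\iota\in\{1,-1\}$. Choose $\chi\in C_c^\infty((\frac14,4))$ with $0\le\chi\le1$ and $\chi=1$ on $[\frac12,2]$. Use the generators
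$$\psi_1=\iota\xi\,\chi(\iota\xi),\qquad\psi_2=\chi(\iota\xi),$$
and set
$$e_i=mS_i,\qquad F_i=m(uS_i+\Psi_i),\qquad v_i=m(S_i)_uu_r .$$
Then (8) reads
$$\partial_t(r^2e_i)+\partial_r\big(r^2(F_i-v_i)\big)=r^2mQ_i. \tag{18}$$
All these quantities vanish near the boundary. We extend them by zero to $r\in(0,\infty)$.

The derivatives of $S_i$ of order at most two are bounded by $C\omega$. Also $|\Psi_i|\le Ca^2\omega$ and $|\Gamma_i|\le Ca^2U\omega$. Hence
$$0\le e_2\le4e_1\le16m\omega,\qquad|v_i|\le Cm\omega|u_r|,\qquad|Q_i|\le C\omega(g+\ell). \tag{19}$$
From $uS_i+\Psi_i=\langle\xi\psi_i\rangle+(1-1/\theta)\Psi_i$ we get
$$|\iota F_2-e_1|\le Cma^2\omega,\qquad|F_1|\le4e_1+Cma^2\omega. \tag{20}$$
Finally, direct expansion gives
$$-\iota(e_1F_2-e_2F_1)=\theta m^2a^2\Delta,\qquad\Delta=\langle\psi_2\rangle\langle z^2\psi_2\rangle-\langle z\psi_2\rangle^2\ge0. \tag{21}$$

**Step 3: the functional.** Let $\alpha=10^{-3}$ and define
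$$
\begin{gathered}
\tau_0=r^{-3-\alpha}\int_0^re_1x^{2+\alpha}dx,\qquad\tau=\tau_0+\frac1r,\\
\phi(\tau)=\min(\tau^{1/2},\delta),\qquad I=\int_0^\infty\phi(\tau)e_2r^2dr .
\end{gathered}
$$
Then $0\le I\le C\int\omega U^pd\mu$. Put $\beta=(3+\alpha)\tau_0+1/r$, so that $\tau\le\beta\le4\tau$. By (18),
$$
\begin{aligned}
r\tau_r&=e_1-\beta,\\
\tau_t&=-\frac{F_1-v_1}r+r^{-3-\alpha}\int_0^r\Big(\alpha\frac{F_1-v_1}x+mQ_1\Big)x^{2+\alpha}dx .
\end{aligned}
$$
The function $\phi(\tau)$ is locally Lipschitz in $(r,t)$ and is constant near $r=0$. We may thus differentiate $I$, using $\phi'=\frac12\tau^{-1/2}\mathbf 1_{\{\tau<\delta^2\}}$. Set
$$W(r)=r^\alpha\int_r^\infty\phi'(\tau)e_2\,x^{-1-\alpha}dx\ge0.$$
By (18) and Fubini's theorem, $I'=I_1+\dots+I_5$, where
$$
\begin{aligned}
I_1&=\int\phi'(e_1F_2-e_2F_1)r\,dr,& I_2&=-\int\phi'\beta F_2\,r\,dr,\\
I_3&=\alpha\int WF_1\,r\,dr,& I_4&=\int\phi'(e_2v_1-e_1v_2)r\,dr,
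\end{aligned}
$$
$$I_5=\int(\phi'\beta v_2-\alpha Wv_1)r\,dr+\int(WQ_1+\phi Q_2)\,d\mu .$$

**Step 4: bounds on the weights.** We have $\phi'\beta\le2\phi\le2\delta$, and
$$\phi'e_2\le4\phi'e_1=4\big(r\,\partial_r[\phi(\tau)]+\phi'\beta\big).$$
Integration by parts therefore gives
$$W(r)\le12r^\alpha\int_r^\infty\phi(\tau)x^{-1-\alpha}dx\le C\delta. \tag{22}$$

Let $X=\int\tau^{1/2}e_1r\,dr$. We claim that
$$\int We_1r\,dr\le42X. \tag{23}$$
By (22), the left side is at most $12\int(\tau_0^{1/2}+r^{-1/2})A\,r\,dr$, where
$$A(r)=r^{-2-\alpha}\int_0^re_1x^{1+\alpha}dx=\tau_0(r)+\int_0^1\tau_0(\zeta r)\zeta^{1+\alpha}d\zeta .$$
The first formula and Fubini's theorem give $\int r^{-1/2}A\,r\,dr\le2\int e_1r^{1/2}dr\le2X$. The second formula and Minkowski's inequality give $\|A\|\le\frac52\|\tau_0\|$ in $L^{3/2}(r\,dr)$.

Since $e_1=r\partial_r\tau_0+(3+\alpha)\tau_0$,
$$X\ge\int\tau_0^{1/2}e_1r\,dr=\Big(\frac53+\alpha\Big)\int\tau_0^{3/2}r\,dr .$$
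Hölder's inequality now yields $\int\tau_0^{1/2}A\,r\,dr\le\frac32X$. This proves (23).

Let $X_>$ be the part of $X$ coming from $\{\tau\ge\delta^2\}$. On this set either $\tau\le2/r$, or $\delta^2\le\tau\le2\tau_0\le C\bar m$. In both cases $\tau^{1/2}\le C_\delta(r^{-1}+b^{p+1})$. Therefore
$$X_>\le C_\delta\int\omega\ell\,d\mu. \tag{24}$$

**Step 5: the differential inequality.** We estimate the terms $I_2,\dots,I_5$.

* By (20) and (24), $-\iota I_2\ge\frac12(X-X_>)+\mathrm{Err}=\frac12X+\mathrm{Err}$.
* By (20), (22) and (23), $|I_3|\le168\alpha X+\mathrm{Err}\le\frac14X+\mathrm{Err}$.
* Since $\phi'\le r^{1/2}$, (19) gives
$$|I_4|\le C\int\omega\,\frac{m|u_r|}{r^{1/2}}\,d\mu\le C\int\omega\Big(\delta\frac{m^2}r+\frac{u_r^2}\delta\Big)d\mu.$$
Because $\frac32\le\frac2\theta\le2$, we have $m^2=a^{2/\theta}\le Crg$ where $U\ge\frac14$. Hence $I_4=\mathrm{Err}$.
* By (19), (22) and $\phi+\phi'\beta\le3\delta$, we have $I_5=\mathrm{Err}$.

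Together with (21), these estimates give
$$-\iota I'\ge\int\Big(\theta\phi'm^2a^2\Delta+\frac14\tau^{1/2}e_1\Big)r\,dr+\mathrm{Err}. \tag{25}$$

Consider the set $E_\iota=\{1\le U<2,\ \iota u\ge0\}$. There $\iota\xi\in[\frac12,2]$ whenever $\iota z\in[\frac12,1]$. Writing $\xi'=u+az'$, we have
$$\Delta=\frac12\int_{-1}^1\!\int_{-1}^1(z-z')^2\psi_2(\xi)\psi_2(\xi')k(z)k(z')\,dz\,dz'.$$
By (7), it follows that $\Delta\ge C^{-1}$ and $e_1\ge C^{-1}m$ on $E_\iota$.

On $E_\iota\cap\{\tau<\delta^2\}$, the arithmetic–geometric mean inequality bounds the bracket in (25) from below by
$$C^{-1}m^{3/2}a=C^{-1}ma^{1+1/(2\theta)}\ge C^{-1}m\,rg .$$
Here we used $\theta\ge1$ and $a\le U<2$. On $E_\iota\cap\{\tau\ge\delta^2\}$ we have $m\,rg\le C\delta^{-1}\tau^{1/2}e_1$, so (24) applies. Consequently
$$\int_{E_\iota}g\,d\mu\le-C\iota I'+\mathrm{Err}.$$
Integrating in time and adding the two signs $\iota=\pm1$ proves (17). ∎

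## 6. Proof of Theorem 1

By Section 3, it remains to treat $N=3$, $\gamma\ge3$. For small $\eta$ and $1\le\theta\le1+\eta^3$, Lemmas 7 and 8 give
$$\mathcal G\le C\eta^{1/2}\mathcal G+C_\eta\mathcal N+K\mathcal L .$$
Fix an absolute $\eta\le\frac12$, small enough for Lemma 7, such that $C\eta^{1/2}\le\frac12$. We obtain the Morawetz estimate
$$\mathcal G\le C\mathcal N+K\mathcal L,$$
where $C$ is absolute and, in particular, independent of $\varepsilon$.

Proposition 5 now gives $\mathcal N\le C\varepsilon\mathcal N+K\mathcal L$. Fix an absolute $\varepsilon>0$, small enough for that proposition, such that $C\varepsilon\le\frac12$. Then
$$\mathcal E(t)\le\mathcal N\le K\Big(1+\int_0^t\mathcal E\Big)\qquad(t<T^*).$$
By Gronwall's inequality, $\mathcal E\le K$. Since $h_r=w-u$ and $\rho\le Km$,
$$\sup_{t<T^*}\int_0^R\rho|h_r|^{2+\varepsilon}r^2dr<\infty .$$

Define
$$\gamma_*=3+2\min(\varepsilon,\eta^3)>3 .$$
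For $3\le\gamma\le\gamma_*$ we have $1\le\theta\le1+\eta^3$ and
$$\theta(3-p)\le(1+\varepsilon)(1-\varepsilon)<1 .$$
Proposition 3 extends the solution beyond $T^*$, a contradiction.

Thus $T^*=\infty$ in all the cases of the theorem. Uniqueness follows from the local theory. The density is continuous and positive on $\overline\Omega\times[0,T]$, which gives its two-sided bound, and the bounds on $s$ follow from $Ds=0$. ∎

## References

[BD] D. Bresch, B. Desjardins, *Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model*, Comm. Math. Phys. 238 (2003).

[CK] Y. Cho, H. Kim, *On classical solutions of the compressible Navier–Stokes equations with nonnegative initial densities*, Manuscripta Math. 120 (2006).

[CP] G.-Q. Chen, M. Perepelitsa, *Vanishing viscosity limit of the Navier–Stokes equations to the Euler equations for compressible fluid flow*, Comm. Pure Appl. Math. 63 (2010).

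[CZZ] G.-Q. Chen, J. Zhang, S. Zhu, *Global regular solutions of the degenerate compressible Navier–Stokes equations with large initial data of spherical symmetry*, arXiv:2512.18545.

[D] R. DiPerna, *Convergence of the viscosity method for isentropic gas dynamics*, Comm. Math. Phys. 91 (1983).

[GH] Y. Gu, X. Huang, *Global spherically symmetric classical solutions for arbitrary large initial data of the multi-dimensional non-isentropic compressible Navier–Stokes equations*, arXiv:2512.24799.

[HMZ] X. Huang, W. Meng, X. Zhang, preprint, arXiv:2512.15029.

[L] Q. Lei, *Global well-posedness of classical solutions to the multi-dimensional degenerate compressible Navier–Stokes equations with large spherically symmetric initial data*, arXiv:2604.18306.

[LL] Q. Lei, Z. Liang, *Finite-time vanishing of vacuum and large-time behavior of the multi-dimensional degenerate compressible Navier–Stokes equations with large spherically symmetric initial data*, arXiv:2609.37860.

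[LPT] P.-L. Lions, B. Perthame, E. Tadmor, *Kinetic formulation of the isentropic gas dynamics and p-systems*, Comm. Math. Phys. 163 (1994).

[LW] P. LeFloch, M. Westdickenberg, *Finite energy solutions to the isentropic Euler equations with geometric effects*, J. Math. Pures Appl. 88 (2007).

[V] A. Valli, *An existence theorem for compressible viscous fluids*, Ann. Mat. Pura Appl. 130 (1982).
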